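\documentclass[12pt]{amsart}
\usepackage{amssymb,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sr}{sr}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathbf d}
\newcommand{\bw}{{\textstyle\bigwedge}}
\let\phi=\varphi
\let\tensor=\otimes

\begin{document}

\title{The variety of exterior powers by block elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Conca proved that, in characteristic $0$, every point in the
Zariski closure $X_t$ of the set of $t$-th exterior powers of linear
maps $V\to W$ is the product of an exterior power and some linear maps
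of rank $1$. We derive their theorem from a single step of block
Gaussian elimination. The step reduces the determination of $X_t$ to
the fact that the matrices of rank $\le1$ form a closed set. The proof
is valid in every characteristic, and it also gives the orbits and the
singular locus of $X_t$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $W$ be vector spaces of dimensions $m$ and $n$ over an
algebraically closed field $K$. We write $Y_t$ for the image of
$$
\Lambda_t:\Hom(V,W)\to\LL_t=\Hom\bigl(\bw^tV,\bw^tW\bigr),\qquad
\phi\mapsto\bw^t\phi,
$$
and $X_t$ for the Zariski closure of $Y_t$. The problem is to find the
points that are added in the passage from $Y_t$ to $X_t$.

All the spaces $\LL_t=\bw^tV^*\tensor\bw^tW$ lie in the algebra
$\bw V^*\tensor\bw W$, where we form $Y(V,W)=\bigcup_{t\ge0}Y_t$ and
$X(V,W)=\bigcup_{t\ge0}X_t$. The \emph{small rank} $\sr(x)$ of
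$x\in\LL_t$, introduced in \cite{BC}, is the largest rank that $x$ has
on a subspace $\bw^tU$ with $U\subset V$ and $\dim U\le t+1$. Like the
rank, it is invariant under $G=\GL(V)\times\GL(W)$.

\begin{theorem}\label{main}
Let $K$ be algebraically closed, of any characteristic.
\begin{itemize}
\item[(a)] $X(V,W)$ is the smallest set that contains $Y(V,W)$ and is
stable under multiplication by all $\alpha\tensor y$ with
$\alpha\in V^*$ and $y\in W$.

\item[(b)] An element $x\in X_t$ of rank $>1$ has a presentation
\begin{equation}\label{pres}
x=(\alpha_1\tensor y_1)\cdots(\alpha_{t-s}\tensor y_{t-s})\cdot x',
\qquad \alpha_i\in V^*,\ y_i\in W,\ x'\in Y_s,
\end{equation}
if and only if $s=\sr(x)-1$. An element of rank $1$ has small rank $1$
and a presentation with $s=0$.

\item[(c)] Two elements of $X_t$ lie in the same $G$-orbit if and only
if they have the same rank and the same small rank.
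\end{itemize}
\end{theorem}

In characteristic $0$ this is the main result of Bruns and Conca
\cite[Theorems 1.1 and 5.5, Corollary 3.12]{BC}, who expected it to
hold in characteristic $>\min(t,m-t,n-t)$ as well. They construct
normal forms and prove that their list is complete by classifying the
$G$-stable prime ideals in the coordinate ring of $X_t$. This requires
standard bitableaux, the representation theory of \cite{DEP}, and the
description of that ring in \cite{BC2}.

For $V=W$ the normal forms can also be reached through
compactifications of groups. Timashev \cite{Ti} describes the orbits in
the closure of a reductive group in a projective representation by
means of spherical embeddings, in characteristic $0$. Over $\mathbb C$,
Neretin \cite[Sections 2 and 3]{Ne} computes limits of exterior powers
along sequences, by the singular value decomposition, and along
meromorphic curves, by diagonalizing them. To obtain $X_t$ in this way
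one must know that every point of the Zariski closure is such a limit.
Over a general field one would use a valuation centered at the point
and the Smith normal form over the valuation ring.

Our proof works directly with the given point of $X_t$ and does not
approximate it. Its ingredients are Cramer's rule, Jacobi's formula for
complementary minors, and the normal form of a matrix of given rank.
The idea is as follows. If the upper left $t\times t$ block $A$ of
$\phi$ is invertible, elimination transforms $\phi$ into a block
diagonal matrix $A\oplus D$. The coefficients of the elimination are
quotients of $t$-minors, so it can be applied to points of $X_t$ as
well. Now $\Lambda_t(A\oplus D)/\det A$ is a polynomial function of the
tensor $B\tensor D$, where $B$ is the inverse transpose of $A$, and it
contains this tensor as a block. Taking the closure therefore just
means allowing $B$ to be singular, and the ranks of $B$ and $D$
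determine the orbit.

The elimination is an explicit instance of the projection to a slice in
the local structure theorem of Brion, Luna and Vust \cite{BLV}, which
is also used in \cite{Ti}. The projective spaces of the matrices $B$
and $D$ appear as exceptional fibers in Thaddeus' study of quotients of
Grassmannians \cite[Section 3]{Th}. No result of the papers cited is
used below.

Section \ref{forms} contains the easy half of the theorem. Its normal
forms are those of \cite[Proposition 2.2]{BC}, and as there we obtain
them by a one-parameter degeneration. Section \ref{orbits} shows that
there are no others. In Section \ref{sing}, which is not needed for
Theorem \ref{main}, we read off the singular locus of $X_t$ from the
same computation.

\medskip

\noindent\emph{Conventions.}\enspace We identify $\bw^tV^*$ with the
dual of $\bw^tV$ through the pairing $\det(\alpha_i(u_j))$. The product
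in $\bw V^*\tensor\bw W$ is
$(\alpha\tensor y)(\alpha'\tensor y')=(\alpha\wedge\alpha')\tensor
(y\wedge y')$. The group $G$ acts on this algebra by automorphisms that
preserve all $Y_t$ and $X_t$. We have $X_0=Y_0=\{1\}$, and
$X_t=Y_t=\{0\}$ for $t>\mu=\min(m,n)$. For $t\ge1$ every $G$-orbit in
$\LL_t$ is stable under nonzero scalars, since a homothety $c$ of $W$
acts by $c^t$.

Set $[r]=\{1,\dots,r\}$. We fix bases $e_1,\dots,e_m$ of $V$ and
$f_1,\dots,f_n$ of $W$, and denote the induced bases of the exterior
powers by $e_I$ and $f_I$. The coefficient of $f_I$ in $x(e_J)$ is
$x_{I,J}$. Finally, $z_i=e_i^*\tensor f_i$ and
$z_I=\prod_{i\in I}z_i=e_I^*\tensor f_I$.

\section{Normal forms and small rank}\label{forms}

Let $\phi\in\Hom(V,W)$ and $w=\alpha\tensor y$ with $\alpha\in V^*$,
$y\in W$. For $t\ge1$ one has
\begin{equation}\label{update}
\Lambda_t(\phi+w)=\Lambda_t(\phi)+w\cdot\Lambda_{t-1}(\phi).
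\end{equation}
Indeed, since $y\wedge y=0$, the map
$\Lambda_t(\phi+w)-\Lambda_t(\phi)$ sends $u_1\wedge\dots\wedge u_t$ to
$$
\sum_{i=1}^t(-1)^{i-1}\alpha(u_i)\,y\wedge\phi(u_1)\wedge\dots\wedge
\widehat{\phi(u_i)}\wedge\dots\wedge\phi(u_t),
$$
and so does $w\cdot\Lambda_{t-1}(\phi)$, by Laplace expansion of the
pairing.

\begin{lemma}\label{stable}
One has $w\cdot X_t\subset X_{t+1}$ for all $w=\alpha\tensor y$ and
$t\ge0$.
\end{lemma}

\begin{proof}
For $\kappa\in K^*$, equation \eqref{update} gives
$$
\kappa^{t+1}\Lambda_{t+1}(\phi)+w\cdot\Lambda_t(\phi)
=\Lambda_{t+1}(\kappa\phi+\kappa^{-t}w)\in Y_{t+1}.
$$
The left hand side is polynomial in $\kappa$, so its value at
$\kappa=0$ lies in $X_{t+1}$. Thus $w\cdot Y_t\subset X_{t+1}$, and the
claim follows since multiplication by $w$ is continuous.
\end{proof}

From now on let $1\le t\le\mu$. For $0\le s\le t$ and $0\le k\le\mu-t$
we set $v=t-s$ and
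\begin{equation}\label{normal}
\dd_{s,k}=z_1\cdots z_v\cdot\Lambda_s(z_{v+1}+\dots+z_{t+k})
=\sum_{\substack{[v]\subset I\subset[t+k]\\ \#I=t}}z_I.
\end{equation}
This element lies in $X_t$ by Lemma \ref{stable}, and its rank is
$\binom{s+k}{s}$. The rank is $1$ exactly when $s=0$ or $k=0$. In that
case $\dd_{s,k}=\dd_{0,0}=z_{[t]}$, and the small rank is $1$ too.

\begin{lemma}\label{presentation}
A nonzero $x\in\LL_t$ has a presentation \eqref{pres} with a given $s$
if and only if $x\in G\dd_{s,k}$ for some $k$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $\dd_{s,k}$ and its conjugates have such a
presentation. Conversely, let \eqref{pres} hold with
$x'=\Lambda_s(\phi)$. Since $x\ne0$, the $\alpha_i$ are linearly
independent, and so are the $y_i$. In suitable bases we thus have
$x=z_1\cdots z_v\cdot\Lambda_s(\phi)$.

The product $z_1\cdots z_v$ annihilates $e_j^*\tensor f_i$ if $i\le v$
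or $j\le v$. By \eqref{update} we can therefore replace the entries in
the first $v$ rows and columns of $\phi$ by $0$, one at a time, without
changing $x$. A change of bases in the spans of $e_{v+1},\dots,e_m$ and
$f_{v+1},\dots,f_n$ then gives $\phi=z_{v+1}+\dots+z_r$. Here $r\ge t$
because $x\ne0$, and $x=\dd_{s,r-t}$.
\end{proof}

\begin{lemma}\label{smallrank}
If $s,k\ge1$, then $\sr(\dd_{s,k})=s+1$.
\end{lemma}

\begin{proof}
Exactly $s+1$ of the sets $I$ in \eqref{normal} lie in $[t+1]$. So the
rank on $\bw^tU$ is $s+1$ for $U=Ke_1+\dots+Ke_{t+1}$.

For the upper bound we may assume $\dim U=t+1$. Choose a basis
$u_1,\dots,u_{t+1}$ of $U$ such that $e_1^*,\dots,e_v^*$ vanish on
$u_{v+1},\dots,u_{t+1}$. If we omit a vector $u_i$ with $i\le v$, these
$v$ forms become linearly dependent on the span of the remaining
vectors. The wedge product of the remaining vectors is then killed by
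every $e_I^*$ with $I\supset[v]$. Hence $\dd_{s,k}$ kills $v$ of the
$t+1$ basis vectors of $\bw^tU$, and its rank there is at most
$t+1-v=s+1$.
\end{proof}

\section{Block elimination and the orbits}\label{orbits}

Set $T=[t]$. We identify the spans of $e_1,\dots,e_t$ and of
$f_1,\dots,f_t$ with $E=K^t$. Then $V=E\oplus V'$ and $W=E\oplus W'$,
where $V'$ and $W'$ are spanned by the other basis vectors.

We first compute the exterior power of a block diagonal map
$A\oplus D$ with $A\in\GL(E)$ and $D\in\Hom(V',W')$. With respect to
$$
\bw^tV=\bigoplus_{j=0}^t\bw^{t-j}E\tensor\bw^jV',\qquad
\bw^tW=\bigoplus_{j=0}^t\bw^{t-j}E\tensor\bw^jW'
$$
it is $\bigoplus_j\Lambda_{t-j}(A)\tensor\Lambda_j(D)$. Let us identify
$\bw^jE$ with $\bw^{t-j}E$ by $e_H\mapsto\pm e_{T\setminus H}$, with
the sign for which $\pm e_{T\setminus H}\wedge e_H=e_T$. Then
$\Lambda_{t-j}(A)$ becomes $\det A\cdot\Lambda_j(A^{-\top})$, where
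$A^{-\top}$ is the inverse transpose. This is Jacobi's formula. It
holds because the two bases just matched are dual under the wedge
product, and
$\Lambda_{t-j}(A)(a)\wedge\Lambda_j(A)(b)=\det A\cdot a\wedge b$.

Using this identification, we define
$$
\sigma(B,D)=\bigoplus_{j=0}^t\Lambda_j(B)\tensor\Lambda_j(D)\in\LL_t
$$
for \emph{all} $B\in\Hom(E,E)$ and $D\in\Hom(V',W')$. Our computation
then reads
\begin{equation}\label{jacobi}
\Lambda_t(A\oplus D)=\det A\cdot\sigma(A^{-\top},D).
\end{equation}

\begin{lemma}\label{slice}
\textup{(a)} The set $S$ of all $\sigma(B,D)$ is closed in $\LL_t$.

\textup{(b)} If $\rank B=s$ and $\rank D=k$, then
$\sigma(B,D)\in G\dd_{s,k}$.
\end{lemma}

\begin{proof}
(a) Let $C$ be the set of all tensors $B\tensor D$. After a
rearrangement of entries it is the set of matrices of size
$t^2\times(m-t)(n-t)$ and rank $\le1$, so it is closed.

The product of a $j$-minor of $B$ and a $j$-minor of $D$ is a signed
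sum of products of $j$ entries of $B\tensor D$. Hence
$\sigma(B,D)=F(B\tensor D)$ for a polynomial map $F$. On the other
hand, if $\pi(\xi)$ denotes the diagonal block of $\xi\in\LL_t$ with
index $j=1$, then $\pi(\sigma(B,D))=B\tensor D$. Therefore
$$
S=\{\xi\in\LL_t:\ \pi(\xi)\in C,\ \xi=F(\pi(\xi))\},
$$
and this set is closed.

(b) Choose invertible matrices $B_1,B_2,D_1,D_2$ such that
$$
B_1BB_2=z_{t-s+1}+\dots+z_t,\qquad D_1DD_2=z_{t+1}+\dots+z_{t+k}.
$$
With $\sigma$ defined in the same way for endomorphisms of $V$ and of
$W$, we get
$$
\sigma(B_1,D_1)\circ\sigma(B,D)\circ\sigma(B_2,D_2)
=\sigma(B_1BB_2,D_1DD_2)=\dd_{s,k}.
$$
For the second equation, write a $t$-subset of $[m]$ as
$I=(T\setminus H)\cup J$ with $H\subset T$ and $J\cap T=\emptyset$. The
map in the middle sends $e_I$ to $f_I$ if $H\cap[t-s]=\emptyset$ and
$J\subset[t+k]$, and to $0$ otherwise. (The sign attached to $H$ is the
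same for $V$ and $W$.) This agrees with \eqref{normal}. By
\eqref{jacobi}, the two outer factors on the left are nonzero multiples
of exterior powers of automorphisms, which proves (b).
\end{proof}

\begin{proposition}\label{complete}
Every nonzero element of $X_t$ lies in one of the orbits $G\dd_{s,k}$.
\end{proposition}

\begin{proof}
For $P\in\Hom(E,W')$ and $Q\in\Hom(V',E)$ let $g_{P,Q}\in G$ be the
unipotent element that acts on $\Hom(V,W)$ by
$$
g_{P,Q}\,\phi=\begin{pmatrix}1&0\\P&1\end{pmatrix}\phi
\begin{pmatrix}1&Q\\0&1\end{pmatrix}.
$$
On the open set $\Omega=\{x\in\LL_t:x_{T,T}\ne0\}$ we define matrices
$P(x)$ and $Q(x)$ by
$$
P(x)_{li}=(-1)^{t-i}\,\frac{x_{(T\setminus i)\cup l,\,T}}{x_{T,T}},\qquad
Q(x)_{il}=(-1)^{t-i}\,\frac{x_{T,\,(T\setminus i)\cup l}}{x_{T,T}},\qquad
i\le t<l,
$$
and a morphism
$$
\rho:\Omega\to\LL_t,\qquad
\rho(x)=x_{T,T}^{-1}\cdot g_{P(x),Q(x)}^{-1}\,x.
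$$

Suppose that $x=\Lambda_t(\phi)\in\Omega$. The upper left $t\times t$
block $A$ of $\phi$ has determinant $x_{T,T}\ne0$, so there are unique
$P,Q,D$ with
$$
\phi=\begin{pmatrix}A&AQ\\PA&PAQ+D\end{pmatrix}=g_{P,Q}(A\oplus D).
$$
Cramer's rule says that $P=P(x)$ and $Q=Q(x)$. Hence
$\rho(x)=\sigma(A^{-\top},D)\in S$ by \eqref{jacobi}. Since
$Y_t\cap\Omega$ is dense in $X_t\cap\Omega$ and $S$ is closed, it
follows that
\begin{equation}\label{retract}
\rho(X_t\cap\Omega)\subset S.
\end{equation}

Now let $x\in X_t$ be nonzero. After permuting the bases we have
$x\in\Omega$. The orbit of $x$ contains $\rho(x)\in S$, and Lemma
\ref{slice}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The set $X(V,W)$ contains $Y(V,W)$ and is stable by Lemma
\ref{stable}. An element of $X_t\setminus Y_t$ is nonzero and has
$1\le t\le\mu$. It has a presentation \eqref{pres} by Proposition
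\ref{complete} and Lemma \ref{presentation}, so it belongs to every
stable set containing $Y(V,W)$.

(b) We may assume $1\le t\le\mu$, here and in (c). If $\rank x=1$, then
$x\in G\dd_{0,0}$ by Proposition \ref{complete}, and the claim is
clear. Let $\rank x>1$. As in (a), a presentation exists for some $s$.
For every such $s$, Lemma \ref{presentation} gives $x\in G\dd_{s,k}$,
where $s,k\ge1$ because $\rank x>1$. So $s=\sr(x)-1$ by Lemma
\ref{smallrank}.

(c) The orbits are $\{0\}$, $G\dd_{0,0}$ and the $G\dd_{s,k}$ with
$s,k\ge1$, of ranks $0$, $1$ and $>1$ respectively. In the last case
the small rank determines $s$, and then the rank $\binom{s+k}{s}$
determines $k$.
\end{proof}

\begin{remark}
In particular, $X_t$ consists of $t(\mu-t)+2$ orbits in every
characteristic. The only properties of $K$ that we have used are that
it is infinite and that its elements have $t$-th roots.
\end{remark}

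\section{The singular locus}\label{sing}

The proof of Lemma \ref{slice}(a) shows that $\pi$ and $F$ are inverse
isomorphisms between $S$ and the cone $C$ of matrices of rank $\le1$.
This cone describes $X_t$ near all its nonzero points.

\begin{proposition}\label{chart}
The assignment $(c,P,Q,\xi)\mapsto c\cdot g_{P,Q}\,\xi$ is an
isomorphism
$$
K^*\times\Hom(E,W')\times\Hom(V',E)\times S\to X_t\cap\Omega.
$$
\end{proposition}

\begin{proof}
Let $x=c\cdot g_{P,Q}\,\sigma(B,D)$. If $B$ is invertible, choose
$\lambda\in K^*$ such that $A=\lambda B^{-\top}$ has determinant $c$.
Then $x=\Lambda_t\bigl(g_{P,Q}(A\oplus\lambda D)\bigr)$ by
\eqref{jacobi}, and as in the proof of Proposition \ref{complete} we
obtain
$$
x\in X_t,\qquad x_{T,T}=c,\qquad P(x)=P,\qquad Q(x)=Q.
$$
By density these statements hold for all $B$, and they imply
$\rho(x)=\sigma(B,D)$. Together with \eqref{retract} and the definition
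of $\rho$, this shows that $x\mapsto(x_{T,T},P(x),Q(x),\rho(x))$ is the
inverse morphism.
\end{proof}

In characteristic $0$ the following corollary is
\cite[Theorem 6.8]{BC}, proved there with quadratic and cubic relations
among minors.

\begin{corollary}
If $1<t<\mu$ and $(m,n)\ne(t+1,t+1)$, then $X_t$ is singular exactly at
its points of rank $\le1$.
\end{corollary}

\begin{proof}
By hypothesis $a=t^2$ and $b=(m-t)(n-t)$ are both at least $2$. The set
$C\setminus\{0\}$ is an orbit of $\GL_a\times\GL_b$, hence smooth. The
vertex is singular, because the cone $C$ spans a space of dimension
$ab>a+b-1=\dim C$.

Every nonzero orbit in $X_t$ contains a point $\sigma(B,D)$. By
Proposition \ref{chart}, $X_t$ is singular there if and only if
$B\tensor D=0$. By Lemma \ref{slice}(b), this means that $\sigma(B,D)$
has rank $1$. Finally, $0$ is singular since it lies in the closure of
the set of points of rank $1$.
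\end{proof}

\end{document}
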